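\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Scal}{Scal}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\sN}{\mathsf N}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tM}{\widetilde M}
\newcommand{\eps}{\varepsilon}
\newcommand{\simp}[1]{\lVert #1\rVert_\Delta}

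\title[Hyperbolic Volume Growth at Every Scale]{Uniform Comparison of Hyperbolic Volume Growth at Every Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23, 53C21, 35J96}
\keywords{simplicial volume, universal cover, volume growth, macroscopic scalar curvature, Monge--Amp\`ere equation}

\begin{document}

\begin{abstract}
Let $G_t(X)=\sup_y\int_Xe^{-d(x,y)^2/2t}\,dx$, a Gaussian average of the volumes of concentric balls in $X$. If a closed oriented $n$-manifold $M$ admits a hyperbolic metric, we show that every Riemannian metric $g$ on $M$ satisfies
$$
 \log\frac{G_t(\tM,\widetilde g)}{(2\pi t)^{n/2}}\ge c_n\,t\left(\frac{\simp M}{\Vol_g(M)}\right)^{2/n}
 \quad\text{for every }t>0.
$$
Hence $\Vol_g(M)/\simp M<\delta_n$ implies $G_t(\tM,\widetilde g)>G_t(\Hh^n)$ at all scales, with no lower bound on the scale.
\end{abstract}

\maketitle

\section{Introduction}

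\subsection{Background}

Throughout, $M$ is a closed oriented connected manifold of dimension $n\ge2$ with a hyperbolic metric $h$, and $g$ is an arbitrary Riemannian metric on $M$. The simplicial volume $\simp M$ equals $\Vol_h(M)$ up to a dimensional factor \cite{Gromov82}. We write $V_r(X)$ for the supremum of the volumes of the $r$-balls of $X$.

\begin{conjecture}[Guth {\cite[Conjecture 2]{Guth}}]\label{conj}
If $\Vol_g(M)<\Vol_h(M)$, then $V_r(\tM,\widetilde g)>V_r(\Hh^n)$ for every $r>0$.
\end{conjecture}

Besson, Courtois and Gallot \cite{BCG} obtained this conclusion beyond a radius depending on $g$. Chodosh and Vikman \cite{CV} recently proved the conjecture for surfaces, using uniformization. In higher dimensions, the results that are uniform in $g$ strengthen the volume hypothesis and keep $r$ away from zero. Guth \cite{Guth} treated $r=1$. After work of Karam \cite{Karam}, Sabourau \cite{Sabourau} and Alpert \cite{Alpert}, Zhang reached all $r\ge1$ under Guth's hypothesis.

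\begin{theorem}[Zhang \cite{Zhang}]\label{thm:zhang}
There is $\delta'_n>0$ such that $\Vol_g(M)/\simp M<\delta'_n$ implies $V_r(\tM,\widetilde g)\ge V_r(\Hh^n)$ for every $r\ge1$.
\end{theorem}

Zhang derives this from the estimate
\begin{equation}\label{eq:zhang}
 \simp N\le C_n\frac{\Vol(N)}{R^n}\left[\log\left(e+\frac{V_R(N)}{R^n}\right)\right]^n,
\end{equation}
valid for closed oriented $N$ when $R$ is less than half the systole. The logarithm is at least one, so the right side blows up as $R\to0$. The bounds of Braun and Sauer \cite{BS} degenerate in the same limit.

Small scales pose a different problem. A small hyperbolic ball exceeds the Euclidean one only by a relative amount of order $r^2$. A comparison that is uniform in $r$ must therefore reproduce the Euclidean constant exactly, and then detect a second-order excess. Covering and filtration arguments lose a constant factor and cannot do this. In the limit $r\to0$ the question becomes the hyperbolic case of Gromov's conjecture that a lower bound on scalar curvature controls $\simp M/\Vol_g(M)$ \cite{Gromov86}. That conjecture was recently proved in \cite{OpenAI}. Its hypothesis is infinitesimal, so it gives no estimate at a prescribed positive scale.

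\subsection{Main Result}

We close the gap between the scale $0$ and the scale $1$ for Gaussian averages of ball volumes. Put
$$
 G_t(X)=\sup_{y\in X}\int_Xe^{-d(x,y)^2/2t}\,dx
 =\sup_{y\in X}\int_0^\infty\Vol B(y,r)\,\frac rt\,e^{-r^2/2t}\,dr .
$$
The relevant radii are those comparable to $\sqrt t$, and $G_t(\R^n)=(2\pi t)^{n/2}$. Define the excess over Euclidean space by
$$
 D_t(g)=\log\frac{G_t(\tM,\widetilde g)}{(2\pi t)^{n/2}} .
$$

\begin{theorem}[Finite-scale estimate with the Euclidean threshold]\label{thm:main}
For every $n\ge2$ there is $c_n>0$ such that
\begin{equation}\label{eq:main}
 D_t(g)\ge c_n\,t\left(\frac{\simp M}{\Vol_g(M)}\right)^{2/n}
 \qquad\text{for every }t>0.
\end{equation}
\end{theorem}

Equivalently, $D_t(g)>0$ and $\simp M\le C_n\Vol_g(M)\,t^{-n/2}D_t(g)^{n/2}$. In contrast with \eqref{eq:zhang}, the logarithm now vanishes for Euclidean growth. The example $g=h$ shows that \eqref{eq:main} is optimal at every scale, apart from the value of $c_n$.

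As $t\to0$, the quotient $D_t(g)/t$ tends to $-\frac16\min\Scal_g$. As $t\to\infty$, it tends to half the square of the volume entropy. So \eqref{eq:main} joins the scalar curvature inequality of \cite{OpenAI} to Gromov's entropy inequality \cite{Gromov82}, for hyperbolic manifolds, with a single constant. Our proof uses neither minimal hypersurfaces nor spinors, and never refers to the curvature of $g$.

\begin{theorem}\label{thm:comparison}
For every $n\ge2$ there is $\delta_n>0$ such that $\Vol_g(M)/\simp M<\delta_n$ implies
$$
 G_t(\tM,\widetilde g)>G_t(\Hh^n)\qquad\text{for every }t>0.
$$
\end{theorem}

These theorems fall short of Conjecture~\ref{conj} in two ways. The constant $\delta_n$ is not sharp, and the comparison is for an average over the radius and not for each radius separately. Remarks~\ref{rem:gauss} and~\ref{rem:constant} locate the two losses.

\subsection{Proof Structure}

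Normalize $\Vol_g(M)=\Vol_h(M)$. The main point is the bound $D_t(g)\ge c\min\{t,1\}$. Larger scales are then supplied by Theorem~\ref{thm:zhang}. There are four steps.

First, we attach a number $\cW(k,\mu)$ to an equivariant partition of unity $k$ on $\tM$ and a probability measure $\mu$ on $M$. It is the deficit in a logarithmic Sobolev inequality, in the spirit of Perelman's entropy \cite{Perelman}. By mixing Gaussian partitions over all scales below $t$, we find one $k$ with $\cW(k,\mu)\le D_t(g)+\eps$ for every $\mu$.

Second, we use $k$ to define a barycenter map $F\colon(M,g)\to(M,h)$, as in \cite{BCG}. The convex functions that define $F$ are not fixed in advance. Each solves a Monge--Amp\`ere equation whose data is the image under $F$ of one member of the partition. A fixed point argument produces these functions, the map $F$, and a measure $\mu$ that $F$ sends to the normalized hyperbolic volume.

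Third, we estimate the Jacobian of $F$. The computation follows the mass transport proof of the logarithmic Sobolev inequality \cite{Cordero}; compare also \cite{Serre}. It bounds $\cW(k,\mu)$ from below by the mean logarithm of the total Monge--Amp\`ere masses, with no loss in the Euclidean case.

Fourth, an identity of Reilly type \cite{Reilly} shows that negative curvature increases these masses. The increase could be small if the gradients of our convex functions were aligned. The Jacobian estimate forces them to be nearly isotropic whenever $\cW$ is small, and we obtain a gain of order $t$.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:mass} proves the mass identity. The partition of unity is built in Section~\ref{sec:partition} and the barycenter map in Section~\ref{sec:barycenter}. Section~\ref{sec:lower} contains the lower bound for $\cW$. Theorems~\ref{thm:main} and~\ref{thm:comparison} are deduced in Section~\ref{sec:growth}.

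\section{Matrices and convex functions}\label{sec:prelim}

\subsection{Notation}
We identify $\tM$ with $\Hh^n$. It carries both metrics, and both are invariant under $\Gamma=\pi_1(M)$. The symbols $d$ and $dx$ refer to $g$, and $d_h$ and $dz$ refer to $h$. Convexity, and derivatives of functions of $z$, refer to $h$. Measures on $M$ are identified with invariant measures on $\tM$. We put $v=\Vol_h(M)$ and
$$
 \gamma(p)=(2\pi)^{-n/2}e^{-|p|^2/2},\qquad \gamma_L=\int_{\{p\in\R^n:\,|p|<L\}}\gamma(p)\,dp .
$$

\subsection{Linear algebra}
For a symmetric matrix $U$ with eigenvalues $U_1,\dots,U_n$, let $\sN(U)$ be its $(n-2)$nd Newton tensor. It has the same eigenvectors as $U$, with eigenvalues $\sum_{b\ne a}\prod_{c\ne a,b}U_c$. Its entries are linear combinations of minors of $U$. For $P>0$ put
$$
 S(P)=(\tr P)P-P^2\ge0,\qquad \Theta(P)=\tr P-n-\log\det P\ge0 .
$$

\begin{lemma}\label{lem:algebra}
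\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item If $U>0$, then $\sN(U)=(\det U)\,S(U^{-1})$.
\item If $P\ge P'>0$, then $S(P)\ge S(P')$.
\item $\tr S(P)\ge n(n-1)(\det P)^{2/n}$.
\item $\bigl(\det\sum_ja_j\otimes b_j\bigr)^2\le\det\bigl(\sum_ja_j\otimes a_j\bigr)\det\bigl(\sum_jb_j\otimes b_j\bigr)$ for all vectors $a_j,b_j\in\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (iii), diagonalize and use the arithmetic--geometric mean inequality. For (ii), note that
$\langle S(P)w,w\rangle=\sum_a\langle(\Lambda^2P)(w\wedge e_a),w\wedge e_a\rangle$
for an orthonormal basis $(e_a)$, and that $P\otimes P\ge P'\otimes P'$. Part (iv) follows from the Cauchy--Binet formula and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Analytic results}
We use three known facts.

\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item Let $B\subset\Hh^n$ be a ball and let $\psi\in C^\infty(\overline B)$ be positive. There is a unique $\phi\in C^\infty(\overline B)$ with $\nabla^2\phi>0$, $\det\nabla^2\phi=\psi$ and $\phi|_{\partial B}=0$. This is \cite[Section~5]{Guan}; the subsolution required there is a large multiple of $\cosh d_h(\cdot,o)-\cosh R$, where $B=B_h(o,R)$. By the maximum principle, $\phi$ decreases when $\psi$ increases. With homogeneity, this shows that $\phi$ depends continuously on $\log\psi$ in the uniform norm.

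\item A convex function $\phi$ is twice differentiable almost everywhere. At such a point $z$, every subgradient at a nearby point $z'$ equals, after parallel transport, $\nabla\phi(z)+\nabla^2\phi(z)\exp_z^{-1}z'+o(d_h(z,z'))$. This is Alexandrov's theorem \cite[Chapter~14]{Villani}.

\item A correspondence from a nonempty compact convex subset of a locally convex space to itself has a fixed point if it has closed graph and nonempty convex values \cite{Glicksberg}.
\end{enumerate}

If convex functions converge locally uniformly, their gradients converge almost everywhere. We also need a version of the weak continuity of minors.

\begin{lemma}\label{lem:minors}
Let $\phi_l$ be smooth convex functions on an open subset of $\Hh^n$ that converge locally uniformly to $\phi$. Then the minors of $\nabla^2\phi_l$ are bounded in $L^1_{\mathrm{loc}}$. Let $\Psi(p,U)$ be either $\chi(|p|)\det U$ or $\chi(|p|)\langle\sN(U)p,p\rangle$, with $\chi\ge0$ continuous. If the measures $\Psi(\nabla\phi_l,\nabla^2\phi_l)\,dz$ converge weakly to $\nu$, then the absolutely continuous part of $\nu$ has density $\Psi(\nabla\phi,\nabla^2\phi)$.
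\end{lemma}

\begin{proof}
First let $w_l$ be smooth convex functions on a Euclidean ball that converge locally uniformly. The minors of $D^2w_l$ are bounded in $L^1_{\mathrm{loc}}$. If the limit is smooth, they converge weakly to the minors of its Hessian. Both facts follow by induction on the size of the minor, from
$$
 d\partial_aw_l\wedge d\partial_bw_l\wedge\cdots=d(\partial_aw_l\,d\partial_bw_l\wedge\cdots).
$$
Here one uses that a minor of a nonnegative matrix is bounded by the sum of the principal minors of the same size, and that gradients converge locally uniformly when the limit is smooth.

The gradients of the $\phi_l$ are locally uniformly bounded. So in a small chart the $\phi_l$ become Euclidean convex after adding a fixed quadratic function. This gives the first assertion.

Next take a point at which $\phi$ is twice differentiable and $\nu$ has a Lebesgue derivative, and use normal coordinates centered there. On the ball of radius $2r$ the Christoffel symbols are $O(r)$. Hence, for a fixed large $C$, the functions
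$$
 w\longmapsto r^{-2}\bigl(\phi_l(rw)-\phi(0)-r\,d\phi_0(w)\bigr)+Cr|w|^2,\qquad |w|<2,
$$
are Euclidean convex, and their Hessians differ from the matrices of $\nabla^2\phi_l$ by $O(r)$. Let $r\to0$, and let $l=l(r)\to\infty$ sufficiently fast. These functions then converge uniformly to $\frac12\nabla^2\phi_0(w,w)$, and $\nabla\phi_l(rw)\to\nabla\phi(0)$ uniformly for $|w|\le1$. Test against a fixed bump function of $w$. The Euclidean statement identifies the derivative of $\nu$ with $\Psi(\nabla\phi(0),\nabla^2\phi(0))$.
\end{proof}

\section{The Monge--Amp\`ere mass in hyperbolic space}\label{sec:mass}

In Euclidean space, the next identity is the change of variables $p=\nabla\phi$. Negative curvature adds a term with a sign. The identity is a relative of the formulas in \cite{Reilly} and of the comparison formula for total curvature in \cite{GS}.

\begin{lemma}[Mass identity]\label{lem:mass}
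Let $B\subset\Hh^n$ be a ball, and let $\phi\in C^\infty(\overline B)$ vanish on $\partial B$. Suppose that $U=\nabla^2\phi>0$ and that $u=|\nabla\phi|\ge L$ on $\partial B$. If $\chi$ is continuous with compact support in $[0,L)$, then
\begin{equation}\label{eq:mass}
 \int_B\chi(u)\det U\,dz=\int_{\R^n}\chi(|p|)\,dp+\int_B\zeta(u)\,\langle\sN(U)\nabla\phi,\nabla\phi\rangle\,dz,
\end{equation}
where $\zeta(u)=u^{-n}\int_u^\infty\chi(r)r^{n-1}\,dr$.
\end{lemma}

\begin{proof}
In curvature $-1$ we have $\nabla_aU_b^c-\nabla_bU_a^c=\phi_a\delta_b^c-\phi_b\delta_a^c$. Substitute this in the derivative of
$$
 (\cof U)^a_c=\frac1{(n-1)!}\,\delta^{a\,a_2\cdots a_n}_{c\,c_2\cdots c_n}\,U_{a_2}^{c_2}\cdots U_{a_n}^{c_n}
$$
and contract one pair of indices. The result is $\dv\cof U=\sN(U)\nabla\phi$. Since $u\nabla u=U\nabla\phi$ and $n\zeta+u\zeta'=-\chi$, it follows that
\begin{equation}\label{eq:div}
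 \dv\bigl(\zeta(u)\cof U\,\nabla\phi\bigr)=-\chi(u)\det U+\zeta(u)\langle\sN(U)\nabla\phi,\nabla\phi\rangle
\end{equation}
away from the unique critical point of $\phi$, which is nondegenerate. The vector field vanishes near $\partial B$. Therefore the integral of \eqref{eq:div} over $\{u>\delta\}$ is
$$
 -\zeta(\delta)\int_{\{u<\delta\}}\bigl(n\det U+\langle\sN(U)\nabla\phi,\nabla\phi\rangle\bigr)dz
 =-\zeta(\delta)\bigl(n\omega_n+o(1)\bigr)\delta^n,
$$
where $\omega_n$ is the volume of the Euclidean unit ball. As $\delta\to0$ this tends to $-\int_{\R^n}\chi(|p|)\,dp$.
\end{proof}

\section{A partition of unity with small entropy}\label{sec:partition}

A \emph{scaled partition} is an equivariant family $k=(k_i,s_i)_{i\in I}$, indexed by a free $\Gamma$-set with finitely many orbits. Each $k_i$ is the square of a nonnegative smooth function with compact support on $\tM$, the \emph{scales} $s_i$ are positive numbers, and $\sum_ik_i=1$. We call $k$ \emph{$t$-admissible} if
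\begin{equation}\label{eq:admissible}
 \sum_{i:\,s_i<\tau t}k_i\le2\tau^{1/3}\qquad\text{for all }\tau\in(0,1).
\end{equation}

Given a probability measure $\mu$ on $M$, put $m_i=\int k_i\,d\mu$, so that $\sum_{I/\Gamma}m_i=1$. For an invariant function $\Psi$ of $(x,i)$, write
$$
 \E_x\Psi=\sum_{i\in I}k_i(x)\Psi(x,i),\qquad
 \E\Psi=\int_M\E_x\Psi\,d\mu=\sum_{i\in I/\Gamma}\int_{\tM}\Psi\,k_i\,d\mu .
$$
If $\mu=\rho\,dx$, set $\Ent(\mu)=-\int_M\rho\log\rho\,dx$. Otherwise set $\Ent(\mu)=-\infty$. Define
$$
 \Ent(k,\mu)=-\E\log\frac{\rho k_i}{m_i}=\Ent(\mu)-\E\log k_i+\sum_{I/\Gamma}m_i\log m_i,
$$
using the last expression when $\mu$ has no density, and
\begin{equation}\label{eq:W}
 \cW(k,\mu)=\Ent(k,\mu)+\E\Bigl[\frac{s_i}2|\nabla\log k_i|^2-\frac n2\log(2\pi s_i)\Bigr]-n .
\end{equation}
The function $\mu\mapsto\cW(k,\mu)$ is upper semicontinuous, because $\Ent(\mu)$ is and the other terms are continuous. It is concave by the log-sum inequality.

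The \emph{mixture} of scaled partitions $k^1,\dots,k^N$ with weights $w_j$ summing to one consists of all the functions $w_jk_i^j$, with their original scales. Its value of $\cW$ is $\sum_jw_j\cW(k^j,\mu)$. A mixture of $t$-admissible partitions is $t$-admissible.

\begin{proposition}\label{prop:upper}
For all $t,\eps>0$ there is a $t$-admissible scaled partition $k$ such that $\cW(k,\mu)\le D_t(g)+\eps$ for every probability measure $\mu$ on $M$.
\end{proposition}

\begin{proof}
We first fix $\mu$ with $\Ent(\mu)>-\infty$ and allow $k$ to depend on $\mu$.

\smallskip
\noindent\emph{Gaussian partitions.}
Consider equivariant families of points $y_i$ and weights $\beta_i>0$, with finitely many orbits and $\sum_{I/\Gamma}\beta_i=1$. As in rate--distortion theory \cite{Blahut}, put
$$
 Z_{\beta,s}(x)=\sum_i\beta_ie^{-d(x,y_i)^2/2s},\qquad
 \cV(s)=\Ent(\mu)+\sup_{(\beta_i,y_i)}\int_M\log Z_{\beta,s}\,d\mu .
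$$
The sums converge because $\tM$ has at most exponential growth. For one such family, let
$$
 k_i=\beta_ie^{-d(\cdot,y_i)^2/2s}/Z_{\beta,s},\qquad a=\frac1{2s}\,\E\,d(x,y_i)^2 .
$$
The notations $m_i$, $\E$ and $\Ent(k,\mu)$ still make sense. Since $\sum_{I/\Gamma}m_i\log(m_i/\beta_i)\ge0$,
\begin{equation}\label{eq:g1}
 \Ent(k,\mu)-a\ge\Ent(\mu)+\int_M\log Z_{\beta,s}\,d\mu .
\end{equation}
For every $s'>0$, Jensen's inequality for $\E_x$ gives
\begin{equation}\label{eq:g2}
 \Ent(k,\mu)-\frac s{s'}\,a\le\Ent(\mu)+\int_M\log Z_{m,s'}\,d\mu\le\cV(s').
\end{equation}
Jensen's inequality for each probability density $\rho k_i/m_i$ gives $\Ent(k,\mu)-a\le\log G_s(\tM,\widetilde g)$. Put $A(s)=\cV(s)-\frac n2\log(2\pi s)$. Then
\begin{equation}\label{eq:g3}
 \Ent(\mu)-C\le A(s)\le D_s(g)\qquad(0<s\le t),
\end{equation}
with $C$ independent of $s$. The upper bound follows from \eqref{eq:g1}. For the lower bound, give equal weights to the $O(s^{-n/2})$ points of a maximal $\sqrt s$-separated subset of $M$.

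We now turn $k$ into a scaled partition. Replace $e^{-d(\cdot,y_i)^2/2s}$ by $\chi(d_i/R)^2e^{-d_i^2/2s}$ and renormalize. Here $\chi\ge0$ is a smooth cutoff equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The $d_i$ are smooth and equivariant, with $|d_i-d(\cdot,y_i)|\le1/R$ and $|\nabla d_i|\le1+1/R$; see \cite{Azagra}. Call the result $k^R$, and give every member the scale $s$.

Normalizing a family of functions subtracts the $\E_x$-mean from their logarithmic gradients. This does not increase the mean square. By dominated convergence,
\begin{equation}\label{eq:g4}
 \limsup_{R\to\infty}\cW(k^R,\mu)\le\Ent(k,\mu)+a-\frac n2\log(2\pi s)-n .
\end{equation}

\smallskip
\noindent\emph{Mixing the scales.}
Fix $q\in(1,2]$ and put $\kappa=(q+1)/2q$. Choose the weighted points so that the right side of \eqref{eq:g1} is at least $\cV(s)-\delta$. Applying \eqref{eq:g2} with $s'=s$ and $s'=qs$ gives
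$$
 \Ent(k,\mu)-a\le\cV(s),\qquad (1-q^{-1})\,a\le\cV(qs)-\cV(s)+\delta .
$$
Insert these bounds in \eqref{eq:g4}. With $q$ close to $1$, then $\delta$ small, and then $R$ large, we obtain for each $s$ a scaled partition $k^{(s)}$ of constant scale $s$ such that
$$
 \cW(k^{(s)},\mu)\le\frac{A(qs)-\kappa A(s)}{1-\kappa}+\frac\eps2 .
$$
The choice of $q$ does not depend on $s$, since the error it controls is $n\bigl(\frac{q\log q}{q-1}-1\bigr)$.

Mix the partitions of scales $q^{-j}t$, $1\le j\le N$, with weights $(1-\kappa)\kappa^{j-1}/(1-\kappa^N)$. The sum telescopes, so the mixture satisfies
$$
 \cW\le\frac{A(t)-\kappa^NA(q^{-N}t)}{1-\kappa^N}+\frac\eps2 .
$$
By \eqref{eq:g3} this is less than $D_t(g)+\eps$ for large $N$. Since $\frac34\le\kappa\le q^{-1/3}$, the mixture satisfies \eqref{eq:admissible} as soon as $\kappa^N\le\frac13$.

\smallskip
\noindent\emph{Removing the dependence on $\mu$.}
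The open sets $\{\mu:\cW(k,\mu)<D_t(g)+\eps\}$, for $t$-admissible $k$, cover the compact space of probability measures on $M$. Let $k^1,\dots,k^N$ give a finite subcover. By concavity, the set
$$
 \{b\in\R^N:\text{for some }\mu,\ b_j\le\cW(k^j,\mu)\text{ for all }j\}
$$
is convex. It misses the open orthant on which all $b_j>D_t(g)+\eps$. A separating hyperplane has a nonnegative normal vector, which we normalize to have sum one. The mixture with these weights is the required partition.
\end{proof}

\begin{remark}\label{rem:gauss}
The Gaussian weight is essential in \eqref{eq:g4}. For the indicator function of a ball, the natural norm of the logarithmic gradient is the $L^1$ norm, and subtracting the mean can increase that norm.
\end{remark}

\section{A barycenter map with prescribed Monge--Amp\`ere data}\label{sec:barycenter}

The convex functions in the next proposition are adapted to the map that they define.

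\begin{proposition}\label{prop:barycenter}
Let $k$ be a scaled partition, and let $\eps>0$, $L_0\ge1$ and $L\ge L_0+2$. There are an equivariant Lipschitz map $F\colon\tM\to\Hh^n$, a probability measure $\mu$ on $M$ with $F_*\mu=dz/v$, and an equivariant family of convex Lipschitz functions $\phi_i$, defined near $F(\supp k_i)$, with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item For every $x$, the point $F(x)$ is a local minimum of
$$
 \Phi_x(z)=\sum_i\sqrt{s_i}\,k_i(x)\phi_i(z)+\frac\eps2\,d_h(z,x)^2 .
$$
\item Suppose that $m_i>0$. Define the probability density $f_i$ by $f_i\,dz=F_*(k_i\mu)/m_i$, and put $T_i=\nabla\phi_i$ and $U_i=\nabla^2\phi_i$. Then there is a constant $\lambda_i\ge\gamma_L$ such that
\begin{gather}
 \gamma(T_i)\det U_i=\lambda_if_i\quad\text{almost everywhere},\label{eq:MA}\\
 \lambda_i\int_{\{|T_i|<L_0\}}|T_i|^2f_i\,dz\ge\int_{|p|<L_0}|p|^2\gamma(p)\,dp,\label{eq:moment}\\
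 1-\frac{\gamma_L}{\lambda_i}\ge\frac1{2L_0^2}\int_{\{|T_i|<L_0\}}\langle S(U_i^{-1})T_i,T_i\rangle f_i\,dz .\label{eq:gain}
\end{gather}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $R_1=2L\eps^{-1}\max_i\sqrt{s_i}$. Choose equivariant points $o_i$ and a radius $R$ such that $B_i'=B_h(o_i,R/3)$ contains the closed hyperbolic $(R_1+2)$-neighborhood of $\supp k_i$. Put $B_i=B_h(o_i,R)$.

Let $\mathcal C$ be the set of equivariant families of convex functions $\phi_i\colon B_i\to[-2LR,0]$ that are $2L$-Lipschitz on $B_i'$. It is convex, and compact for locally uniform convergence. Let $\mathcal P$ be the compact convex set of invariant measures on $\{(x,z):d_h(x,z)\le R_1\}$ whose projection to the second factor is $dz/v$. For $\pi\in\mathcal P$, write the projection of $k_i(x)\,\pi$ as $b_i\,dz/v$. Then $0\le b_i\le1$, the function $b_i$ vanishes outside the $R_1$-neighborhood of $\supp k_i$, and $\pi\mapsto b_i$ is weak-$*$ continuous into $L^\infty$.

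\smallskip
\noindent\emph{The barycenter.}
For $\phi\in\mathcal C$, the function $\Phi_x$ is $\eps$-strongly convex on the closed hyperbolic ball of radius $R_1+1$ about $x$. Its first sum is $\eps R_1$-Lipschitz there, so its minimum point $F_\phi(x)$ lies within distance $R_1$ of $x$. For $x'$ near $x$, the difference $\Phi_x-\Phi_{x'}$ has Lipschitz constant $O(d(x,x'))$. Strong convexity therefore shows that $F_\phi$ is Lipschitz, and also that $F_\phi$ depends continuously on $\phi$ in the uniform topology.

The induced self-map of $M$ is homotopic to the identity, hence onto. Lifting $dz/v$ by a Borel section shows that the convex set
$$
 \mathcal P(\phi)=\{\pi\in\mathcal P:\pi\text{ is supported on the graph of }F_\phi\}
$$
is nonempty. The correspondence $\phi\mapsto\mathcal P(\phi)$ has closed graph.

\smallskip
\noindent\emph{The regularized equation.}
For $\eta\in(0,1)$, let $\mathcal M_\eta$ denote convolution on $\Hh^n$ with a smooth radial probability density supported in the ball of radius $\eta$. Given $(\phi,\pi)\in\mathcal C\times\mathcal P$, use (A1) to solve
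\begin{equation}\label{eq:regular}
 \det\nabla^2\phi_i'=\Lambda_i\Bigl(\mathcal M_\eta\Bigl[\frac{b_i}{\gamma(\nabla\phi_i)}\Bigr]+\eta\Bigr),
 \qquad \phi_i'|_{\partial B_i}=0,
\end{equation}
where the constant $\Lambda_i>0$ is fixed by $\phi_i'(o_i)=-LR$.

Let $z$ be at distance $r$ from $o_i$. Convexity along the diameter through $z$ gives $\phi_i'(z)\ge-L(R+r)$. Convexity in the direction of the gradient then gives $|\nabla\phi_i'(z)|\le L(R+r)/(R-r)$. Hence $\phi'\in\mathcal C$. Convexity along radii also gives $|\nabla\phi_i'|\ge L$ on $\partial B_i$.

If $(\phi,\pi)$ converges, then $\nabla\phi_i$ converges boundedly almost everywhere on $B_i'$ and $b_i$ converges weak-$*$. So the bracket in \eqref{eq:regular} converges uniformly, and $\phi'$ depends continuously on $(\phi,\pi)$. By (A3), the correspondence $(\phi,\pi)\mapsto\{\phi'\}\times\mathcal P(\phi)$ has a fixed point $(\phi^\eta,\pi^\eta)$.

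\smallskip
\noindent\emph{Passing to the limit.}
Along a sequence $\eta\to0$, the fixed points converge to a pair $(\phi,\pi)$ with $\pi\in\mathcal P(\phi)$. Let $F=F_\phi$, and let $\mu$ be the projection of $\pi$ to the first factor. Then (i) holds, and $b_i=vm_if_i$ whenever $m_i>0$.

Fix $i$ with $m_i>0$. The bracket in \eqref{eq:regular} converges weak-$*$ to $b_i/\gamma(T_i)$, which has positive integral. By the first part of Lemma~\ref{lem:minors}, the constants $\Lambda_i^\eta$ are bounded. Pass to a subsequence on which they converge, and put $\lambda_i=vm_i\lim\Lambda_i^\eta$. The second part of Lemma~\ref{lem:minors} gives \eqref{eq:MA}.

Let $\chi\ge0$ be continuous with compact support in $[0,L)$. Apply \eqref{eq:mass} to $\phi_i^\eta$, with $\chi\gamma$ in place of $\chi$. The determinants are uniformly bounded and converge weak-$*$, and the gradients converge almost everywhere. So the left side tends to $\lambda_i\int\chi(|T_i|)f_i\,dz$. Dropping the last term of \eqref{eq:mass} and letting $\chi(u)$ increase to $u^2\mathbf 1_{\{u<L_0\}}$ proves \eqref{eq:moment}.

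Finally, take $0\le\chi\le1$ with $\chi=1$ on $[0,L_0+1]$. For $u\le L_0$, the weight in \eqref{eq:mass} satisfies
$$
 \zeta(u)\ge u^{-2}\int_u^{L_0+1}\gamma(r)\,r\,dr=\frac{\gamma(u)-\gamma(L_0+1)}{u^2}\ge\frac{\gamma(u)}{2L_0^2}.
$$
Apply Lemma~\ref{lem:minors} with continuous cutoffs increasing to $\mathbf 1_{\{u<L_0\}}$, and discard the singular part of the limit measure. Letting $\chi$ increase to $\mathbf 1_{[0,L)}$ gives
$$
 \lambda_i\ge\gamma_L+\frac1{2L_0^2}\int_{\{|T_i|<L_0\}}\gamma(T_i)\langle\sN(U_i)T_i,T_i\rangle\,dz .
$$
In particular $\lambda_i\ge\gamma_L$, so $U_i>0$ almost everywhere on $\{f_i>0\}$. Lemma~\ref{lem:algebra}(i) and \eqref{eq:MA} now give \eqref{eq:gain}.
\end{proof}

\section{The entropy lower bound}\label{sec:lower}

Keep the objects of Proposition~\ref{prop:barycenter}. From now on $T_i$ and $U_i$ are evaluated at $F(x)$, so they are functions of $(x,i)$. Let $\ell$ be the Lipschitz constant of the identity map $(M,g)\to(M,h)$. Put $\xi_i=\nabla\log k_i$ and $\lambda_i'=\lambda_i/\gamma_L\ge1$, and define
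$$
 \Sigma=\E_x[T_i\otimes T_i]+\eps\ell\,\Id,\qquad
 \cI=\E_x[s_i\,\xi_i\otimes\xi_i]+\eps\ell\,\Id,\qquad
 \overline U=\E_x[\sqrt{s_i}\,U_i].
$$

\begin{lemma}[Jacobian estimate]\label{lem:jacobian}
The measure $\mu$ has a bounded density $\rho$, and $\mu$-almost everywhere
\begin{equation}\label{eq:detU}
 \det\overline U\le\frac{(\det\Sigma\,\det\cI)^{1/2}}{v\rho}.
\end{equation}
Moreover,
\begin{equation}\label{eq:deficit}
 \cW(k,\mu)+n\eps\ell-\log\gamma_L\ \ge\ \E\log\lambda_i'+\frac12\int_M\bigl(\Theta(\Sigma)+\Theta(\cI)\bigr)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $J=|\det dF|$, computed with $g$ on the source and $h$ on the target. Disintegrate $\mu=\int\mu_z\,dz/v$ into probability measures on the fibers of $F$. By the area formula, almost every fiber is finite and consists of points at which $F$ is differentiable and $J>0$. Put $\theta(x)=\mu_{F(x)}(\{x\})\le1$. The area formula also shows that $\mu$ has the bounded density
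\begin{equation}\label{eq:rho}
 \rho=\theta J/v .
\end{equation}

Since $F_*\mu=dz/v$, the following hold for $\mu$-almost every $x$, with $z=F(x)$. The map $F$ is differentiable at $x$, and $\rho(x)>0$. For every $i$ with $k_i(x)>0$, we have $m_i>0$, the function $\phi_i$ is twice differentiable at $z$, equation \eqref{eq:MA} holds at $z$, and
$$
 vm_if_i(z)=\int k_i\,d\mu_z\ge\theta(x)k_i(x).
$$
Together with \eqref{eq:rho}, this yields
\begin{equation}\label{eq:detUi}
 \gamma(T_i)\det U_i\ge\frac{\lambda_i}J\cdot\frac{\rho k_i}{m_i}.
\end{equation}

By Proposition~\ref{prop:barycenter}(i), zero is a subgradient of $\Phi_{x'}$ at $F(x')$ for every $x'$. Differentiate this condition at $x'=x$, using (A2). Indices with $k_i(x)=0$ contribute nothing, because $k_i$ vanishes there to second order. We get
$$
 (\overline U+\eps P)\,dF=-Q,\qquad Q=\E_x\bigl[T_i\otimes\sqrt{s_i}\,\xi_i\bigr]+\eps Q_1 .
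$$
Here $P>0$ is the Hessian of $\frac12d_h(\cdot,x)^2$ at $z$, and $Q_1$ is the differential of $x\mapsto-\exp_z^{-1}x$. The map $\exp_z^{-1}$ is $1$-Lipschitz on $\Hh^n$, so $\|Q_1\|\le\ell$. Write $Q_1$ in singular value form and apply Lemma~\ref{lem:algebra}(iv). This gives
\begin{equation}\label{eq:JU}
 J\det\overline U\le|\det Q|\le(\det\Sigma\,\det\cI)^{1/2}.
\end{equation}
Since $v\rho\le J$, this proves \eqref{eq:detU}.

Concavity of $\log\det$ gives $\E_x\log\det(\sqrt{s_i}\,U_i)\le\log\det\overline U$. Combine this with \eqref{eq:detUi} and \eqref{eq:JU}. The Jacobian cancels, and we are left with
$$
 \E_x\Bigl[\log\lambda_i+\log\frac{\rho k_i}{m_i}+\frac12|T_i|^2+\frac n2\log(2\pi s_i)\Bigr]
 \le\frac12\log\det\Sigma+\frac12\log\det\cI .
$$
By the definition of $\Theta$, the right side equals
$$
 \E_x\Bigl[\frac12|T_i|^2+\frac{s_i}2|\xi_i|^2\Bigr]+n\eps\ell-n-\frac12\Theta(\Sigma)-\frac12\Theta(\cI).
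$$
Cancel the terms $\frac12|T_i|^2$ and integrate against $\mu$. In view of \eqref{eq:W}, the result is \eqref{eq:deficit}.
\end{proof}

The right side of \eqref{eq:deficit} is nonnegative, which already gives the Euclidean threshold. We now show that it is at least a multiple of $\min\{t,1\}$.

\begin{proposition}\label{prop:lower}
There is $c_n'>0$ with the following property. If $\Vol_g(M)=\Vol_h(M)$ and $k$ is a $t$-admissible scaled partition, then
$$
 \sup_\mu\cW(k,\mu)\ge c_n'\min\{t,1\}.
$$
\end{proposition}

\begin{proof}
Put $\alpha=1/100$. Choose $L_0\ge1$, $K>0$ and $\tau\in(0,1)$, depending only on $n$, such that
$$
 \int_{|p|<L_0}|p|^2\gamma(p)\,dp\ge n-\alpha,\qquad L_0^2\Bigl(\frac nK+2\tau^{1/3}\Bigr)\le\alpha .
$$
Apply Proposition~\ref{prop:barycenter} with any $L\ge L_0+2$ and any $\eps\le1/(4\ell)$. Let $w$ be the right side of \eqref{eq:deficit}. It suffices to prove $w\ge c_n'\min\{t,1\}$, because $n\eps\ell-\log\gamma_L$ tends to zero as $\eps\to0$ and $L\to\infty$.

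We have $\Theta(P)\ge c\min\{\|P-\Id\|,\|P-\Id\|^2\}$ for an absolute constant $c>0$. Hence there is $w_0\in(0,\alpha/n]$, depending only on $n$, such that $w\le w_0$ implies
\begin{equation}\label{eq:isotropic}
 \int_M\bigl(\|\Sigma-\Id\|+\|\cI-\Id\|\bigr)\,d\mu\le\frac\alpha n .
\end{equation}
If $w>w_0$ there is nothing to prove, so assume $w\le w_0$.

Average \eqref{eq:gain} and \eqref{eq:moment} over $I/\Gamma$ with the weights $m_i$. Since $\log\lambda'\ge1-1/\lambda'$ and $\lambda_i\le\lambda_i'$, we obtain
\begin{gather}
 w\ge1-\E\frac1{\lambda_i'}\ge\frac1{2L_0^2}\,\E\bigl[\langle S(U_i^{-1})T_i,T_i\rangle\,;\,|T_i|<L_0\bigr],\label{eq:w}\\
 \E\bigl[|T_i|^2\,;\,|T_i|<L_0\bigr]\ge(1-w)(n-\alpha)\ge n-2\alpha .\notag
\end{gather}
On the other hand, $\E|T_i|^2\le\int\tr\Sigma\,d\mu\le n+\alpha$ by \eqref{eq:isotropic}. Therefore
$$
 \E\bigl[|T_i|^2\,;\,|T_i|\ge L_0\bigr]\le3\alpha .
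$$

\smallskip
\noindent\emph{Good pairs.}
Call $(x,i)$ \emph{good} if
$$
 |T_i|<L_0,\qquad \sqrt{s_i}\,U_i\le K\overline U,\qquad s_i\ge\tau t .
$$
Since $\E_x\tr(\overline U^{-1}\sqrt{s_i}\,U_i)=n$, the second condition fails with probability at most $n/K$. By \eqref{eq:admissible}, the third fails with probability at most $2\tau^{1/3}$. Thus $\E[|T_i|^2\,;\,\text{not good}]\le4\alpha$. By Markov's inequality,
\begin{equation}\label{eq:goodx}
 \|\Sigma-\Id\|+\|\cI-\Id\|+\E_x\bigl[|T_i|^2\,;\,\text{not good}\bigr]\le\frac14
\end{equation}
outside a set of $\mu$-measure at most $1/5$. The hypothesis $\Vol_g(M)=v$ gives $\mu\{v\rho<1/4\}\le1/4$. So \eqref{eq:goodx} and $v\rho\ge1/4$ both hold on a set of $\mu$-measure at least $1/2$.

\smallskip
\noindent\emph{The gain.}
Let $x$ belong to that set. By \eqref{eq:goodx} and $\eps\ell\le1/4$,
$$
 \E_x[T_i\otimes T_i\,;\,\text{good}]\ge\tfrac12\,\Id .
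$$
By \eqref{eq:detU}, we have $\det\overline U\le4(5/4)^n$, and hence $(\det\overline U^{-1})^{2/n}\ge1/7$. For a good pair, $U_i^{-1}\ge K^{-1}\sqrt{\tau t}\;\overline U^{-1}$. Parts (ii) and (iii) of Lemma~\ref{lem:algebra} now give
$$
 \E_x\bigl[\langle S(U_i^{-1})T_i,T_i\rangle\,;\,\text{good}\bigr]
 \ge\frac{\tau t}{2K^2}\tr S(\overline U^{-1})\ge\frac{\tau t}{7K^2}.
$$
Substituting in \eqref{eq:w} yields $w\ge\tau t/(28K^2L_0^2)$.
\end{proof}

\begin{remark}\label{rem:constant}
The sharp constant is lost in this last proof. The Jacobian estimate controls only the second moments of the $T_i$ at a given point $x$. To use the full weight $\zeta$ in \eqref{eq:mass}, one would need their whole distribution.
\end{remark}

\section{Universal-cover growth at every scale}\label{sec:growth}

It remains to combine the two bounds for $\cW$ and to treat large $t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
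Since $D_{a^2t}(a^2g)=D_t(g)$, inequality \eqref{eq:main} is invariant under rescaling. So we may assume that $\Vol_g(M)=\Vol_h(M)$. The ratio $\simp M/\Vol_g(M)$ is then a dimensional constant, and we must bound $D_t(g)/t$ from below. Propositions~\ref{prop:upper} and~\ref{prop:lower} give
\begin{equation}\label{eq:small}
 D_t(g)\ge c_n'\min\{t,1\}\qquad\text{for every }t>0 .
\end{equation}

Choose $a\in(0,1]$, depending only on $n$, such that $a^2g$ satisfies the hypothesis of Theorem~\ref{thm:zhang}. For $t\ge a^{-2}$ that theorem gives
$$
 V_{at}(\tM,\widetilde g)=a^{-n}V_{a^2t}(\tM,a^2\widetilde g)\ge V_{a^2t}(\Hh^n)\ge c_n''e^{a^2t},
$$
with $c_n''>0$ dimensional. Hence
$$
 G_t(\tM,\widetilde g)\ge e^{-a^2t/2}\,V_{at}(\tM,\widetilde g)\ge c_n''e^{a^2t/2}.
$$
So there is $t_n\ge1$ such that $D_t(g)\ge a^2t/4$ for $t\ge t_n$. For $t\le t_n$, inequality \eqref{eq:small} gives $D_t(g)\ge c_n't/t_n$.
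\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
In polar coordinates,
$$
 \frac{G_t(\Hh^n)}{(2\pi t)^{n/2}}=\int_{\R^n}\left(\frac{\sinh(\sqrt t\,|p|)}{\sqrt t\,|p|}\right)^{n-1}\gamma(p)\,dp .
$$
For $t\le1/n$, the bound $\sinh r\le re^{r^2/6}$ shows that this is at most
$$
 \bigl(1-(n-1)t/3\bigr)^{-n/2}\le e^{n^2t}.
$$
For $t\ge1/n$, use $\sinh r\le re^r$ and $(n-1)\sqrt t\,|p|\le(n-1)^2t+|p|^2/4$. These give the upper bound $2^{n/2}e^{(n-1)^2t}\le e^{2n^2t}$. Thus
$$
 G_t(\Hh^n)\le(2\pi t)^{n/2}e^{2n^2t}\qquad\text{for every }t>0 .
$$
Take $\delta_n=(c_n/2n^2)^{n/2}$. If $\Vol_g(M)/\simp M<\delta_n$, then Theorem~\ref{thm:main} gives $D_t(g)>2n^2t$ for every $t>0$, and the comparison follows.
\end{proof}

\end{document}
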